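\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\E}{{\mathcal E}}

\begin{document}
\title[Configurations of symplectic $(-2)$-spheres]{Configurations of symplectic $(-2)$-spheres in rational and ruled $4$-manifolds are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K43; Secondary 14J26, 57R18}
\keywords{Symplectic $4$-orbifolds, Du Val singularities, rational $4$-manifolds, symplectic Calabi-Yau, root systems, pseudo-holomorphic curves.}

\begin{abstract}
We prove that every negative definite configuration of symplectic $(-2)$-spheres in a rational or ruled $4$-manifold, connected or not, deforms to a configuration of holomorphic curves in a projective surface. This extends the Gromov--McDuff--Taubes classification to symplectic $4$-orbifolds with Du Val singularities. In $\C\P^2\# N\overline{\C\P^2}$ we classify these configurations for all $N$. The only obstruction to existence is a Fano plane, and homology determines the configuration except for one possible twofold ambiguity. In particular, for $N\geq 3$ the maximal number of disjoint symplectic $(-2)$-spheres is $2\lfloor (N-1)/2\rfloor$, which answers a question of W. Chen. We also show that a symplectic Calabi-Yau $4$-manifold with $b_1=0$ carries, at the level of homology, only those configurations that occur on $K3$ surfaces.
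\end{abstract}
\maketitle

\section{Introduction and the main results}

A closed symplectic $4$-manifold with $c_1\cdot[\omega]>0$ is rational or ruled, and its symplectic form deforms to a K\"ahler form. This is the outcome of work of Gromov, McDuff, Taubes and Liu (see \cite{McD,LiLiu}). The study of finite group actions calls for the same statement for pairs. Chen \cite{C,C3} replaces the quotient of a symplectic $G$-manifold $M$ by its resolution $M_G$, together with the configuration $D\subset M_G$ lying over the singular set. When $M$ is Calabi-Yau and $M_G$ is rational, he proposes to recover $M$ by classifying the embedding of $D$.

The $(-2)$-spheres coming from Du Val singularities are a particular difficulty in \cite{C}, because the canonical class does not see them. Chen determines the possible homology classes of eight disjoint such spheres in $\C\P^2\#9\overline{\C\P^2}$. He deduces that $\C\P^2\# N\overline{\C\P^2}$ does not contain $N$ disjoint ones for $N=7,8,9$, although it does smoothly, and he asks for the maximal number for every $N$. In this paper we solve the existence and classification problem for all Du Val configurations and all $N$, up to deformation and not only in homology.

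A \emph{configuration} in $(X,\omega)$ will mean a nonempty union $D=F_1\cup\dots\cup F_k$ of embedded symplectic $(-2)$-spheres, meeting transversely and positively, whose intersection matrix is negative definite. Its graph is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$. Two configurations $(\omega_0,D_0)$, $(\omega_1,D_1)$ with labelled components are \emph{equivalent} if, after applying a diffeomorphism which is the identity on $H^2(X)$, they are joined by a path of symplectic forms $\omega_t$ and $\omega_t$-symplectic configurations $D_t$. A configuration is \emph{algebraic} if $X$ has a projective structure for which $\omega$ is K\"ahler and $D$ is holomorphic.

\begin{theorem}\label{main}
Every configuration in a rational or ruled symplectic $4$-manifold is equivalent to an algebraic one.
\end{theorem}

The minimal resolution of a symplectic $4$-orbifold with Du Val singularities carries a configuration. So if such an orbifold has rational or ruled resolution, for example if $c_1\cdot[\omega]>0$, then the resolution and its exceptional set deform to those of a projective surface with the same singularities.

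Let $K$ be the canonical class. A \emph{root} is a class $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$ which is represented by a smoothly embedded sphere. A \emph{Fano set} consists of seven pairwise orthogonal roots satisfying three independent linear relations modulo $2$. The model is given by the classes $H-E_a-E_b-E_c$, where $\{a,b,c\}$ runs over the lines of the Fano plane.

\begin{theorem}\label{class}
Let $X=\C\P^2\# N\overline{\C\P^2}$, with a symplectic form $\omega$. Let $\alpha_1,\dots,\alpha_k$ be roots of positive area whose intersection matrix is that of a disjoint union of $ADE$ diagrams.
\begin{itemize}
\item[(1)] The $\alpha_i$ are the classes of an $\omega$-symplectic configuration if and only if no seven of them form a Fano set.
\item[(2)] All configurations with these classes and with canonical class $K$ are equivalent, with one possible exception. If the diagram has four components of type $A_2$ whose span has primitive closure $E_8$, there are at most two equivalence classes.
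\end{itemize}
\end{theorem}

\begin{theorem}\label{max}
The maximal number of disjoint symplectic $(-2)$-spheres in $\C\P^2\# N\overline{\C\P^2}$ is $1$ for $N=2$. For $N\geq 3$ it is $N-1$ if $N$ is odd and $N-2$ if $N$ is even.
\end{theorem}

The algebraic models in the rational case also serve as comparison objects for the Calabi-Yau case. Recall that a symplectic $4$-manifold with trivial canonical bundle and $b_1=0$ has the integral homology and the intersection form of a $K3$ surface \cite{Bauer,Li}.

\begin{theorem}\label{cy}
Let $D$ be a configuration in a symplectic $4$-manifold $M$ with trivial canonical bundle and $b_1=0$. Then there are a $K3$ surface $S$ and an isometry $H^2(M)\to H^2(S)$ taking the class of each component of $D$ to the class of a smooth rational curve.
\end{theorem}

\noindent{\bf Remarks:} (1) Earlier results mostly concern connected configurations. Borman, Li and Wu \cite{BLW} proved uniqueness theorems for single spheres, and Dorfmeister, Li and Wu \cite{DLW} constructed $ADE$ configurations. Li and Mak \cite{LM} found K\"ahler models for anticanonical divisors, and Li and Ning \cite{LN} for connected divisors with $[\omega]\cdot(K+D)<0$.

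(2) Jo and Park \cite{JP1} treat orbifolds with Du Val singularities which are rational homology projective planes, and bound their singular sets. In \cite{JP2} they ask which singularities occur on symplectic orbifolds with vanishing canonical class. Theorem \ref{cy} answers this for Du Val singularities when the resolution is a homology $K3$ surface. As in their work, the proof applies the bounds of Bauer and Li to a finite cover.

(3) The algebraic counterparts of Theorems \ref{class}(1) and \ref{max} go back to Du Val (see \cite{Dol}) and to Dolgachev, Mendes Lopes and Pardini \cite{DMP}. The Fano obstruction used in \cite{C} is due to Ruberman and Starkston \cite{RuS}. We give an independent proof in our setting.

(4) Theorem \ref{main} does not extend to arbitrary negative spheres, as one sees by blowing up the non-algebraic symplectic line arrangements of \cite{RuS}. We do not settle the smooth classification of symplectic Calabi-Yau $4$-manifolds which motivates \cite{C}. The divisors arising there also contain surfaces other than $(-2)$-spheres.

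\vspace{1.5mm}

The proof has a homological and a geometric part. A finite reflection group inside the Weyl group of $X$ lies in a finite parabolic subgroup. Whatever $N$ is, this reduces the problem to root subsystems of a short list of root systems. In each case but one we find an $\s^2$-fibration whose fibers meet $D$ at most twice. Two points on a sphere have no moduli, so a complex structure can then be built over the base. In the exceptional case a fiber meets $D$ four times, and we show that the cross-ratio is homotopic to $t\mapsto t^3$. Fibered almost complex structures were used for the isotopy problem by Siebert and Tian \cite{ST}. The term ``height'' below is borrowed from the work of Palka and Pe{\l}ka on del Pezzo surfaces.

Section 2 contains the homological analysis. Section 3 constructs the fibrations and the complex structures. The theorems are proved in Section 4.

\section{The homology classes of a configuration}

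In this section $X=\C\P^2\# N\overline{\C\P^2}$ with $N\geq2$; for $N\leq 1$ there are no roots. Let $\E$ be the set of exceptional classes $E$ with $K\cdot E=-1$. A \emph{standard basis} is an orthogonal basis $H,E_1,\dots,E_N$ with $H^2=1$, $E_j\in\E$ and $K=-3H+\sum E_j$. Put
$$
r_0=H-E_1-E_2-E_3\quad (N\geq 3),\qquad r_j=E_j-E_{j+1}\quad(1\leq j<N).
$$
The diagram of these roots is the chain $r_1,\dots,r_{N-1}$ with $r_0$ attached to $r_3$. Let $W$ be the Coxeter group generated by the reflections in the $r_j$. We use two known facts.
\begin{itemize}
\item $W$ is the group of automorphisms of $H^2(X)$ that fix $K$ and are induced by orientation-preserving diffeomorphisms \cite{LL,LW}. In particular it contains the reflection in every root.
\item The classes of symplectic forms with canonical class $K$ are the classes $P$ with $P^2>0$ and $P\cdot E>0$ for all $E\in\E$ \cite{LiLiu}. Each of them has a reduced basis, which is a standard basis with $P\cdot r_j\geq0$ for all $j$ (cf. \cite[Section 3]{C}).
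\end{itemize}
A \emph{ruling class} is an element of the $W$-orbit of $H-E_1$.

Fix roots $\alpha_1,\dots,\alpha_k$ with an $ADE$ intersection matrix. We write $R$ both for the lattice they span and for its root system, of which they are a base. For a set $I$ of simple roots $r_j$, we define $R_I$ in the same way.

\begin{lemma}\label{parabolic}
There are a standard basis and a set $I$ of finite type such that $R_I$ is the primitive closure of $R$.
\end{lemma}

\begin{proof}
Average $[\omega]$ over the finite group $W(R)\subset W$. The result is a symplectic class $P$ orthogonal to $R$. Since the symplectic cone is open, we may perturb $P$ in $R^\perp$ so that every integral class orthogonal to $P$ lies in the primitive closure of $R$.

Take a reduced basis for $P$ and let $I=\{r_j\mid P\cdot r_j=0\}$. As $P^\perp$ is negative definite, $I$ is of finite type. The stabilizer of $P$ in $W$ is $W(R_I)$ \cite[5.13]{Hum}. It contains the reflection in each $\alpha_i$, so $R\subset R_I$. By the choice of $P$ the two lattices have the same rank. Finally $R_I$ is primitive, because the $r_j$ are part of a basis of $H^2(X)$.
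\end{proof}

Call a ruling class $F$ \emph{dominant} if $F\cdot\alpha_i\geq0$ for all $i$. Its \emph{height} is then $\sum_i F\cdot\alpha_i$.

\begin{lemma}\label{height}
One of the following holds.
\begin{itemize}
\item[(a)] There is a dominant ruling class of height at most $2$.
\item[(b)] $R_I$ has a component $E_8$, which meets $R$ in $4A_2$. Some ruling class has intersection $1$ with the four $\alpha_i$ in two of these $A_2$, and is orthogonal to all other $\alpha_i$.
\item[(c)] $R_I$ has a component $E_8$, which meets $R$ in $8A_1$.
\end{itemize}
Moreover, if $k=7$ and the $\alpha_i$ form a Fano set, there is a ruling class $F$ with $F\cdot\alpha_7=2$ and $F\cdot\alpha_i=0$ for $i<7$.
\end{lemma}

\begin{proof}
The class $H-E_1$ has intersection $1$ with $r_1$ and is orthogonal to all other $r_j$. If $r_1\notin I$, it has height $0$.

Otherwise let $Q$ be the component of $R_I$ containing $r_1$, with the positive form $(x,y)=-x\cdot y$. Intersection with $H-E_1$ defines the fundamental weight of $Q$ dual to $r_1$. The possible $Q$ and the norm of this weight are
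$$
\begin{array}{c|ccccc}
Q & A_n & D_5 & E_6 & E_7 & E_8\\ \hline
\text{norm} & n/(n+1) & 1 & 4/3 & 2 & 4
\end{array}
$$
Every $v$ in the $W(Q)$-orbit of this weight comes from a ruling class orthogonal to the other components of $R_I$. For $E_7$ the orbit consists of all roots, and for $E_8$ of all vectors of norm $4$.

The subsystem $R'=R\cap Q$ has full rank in $Q$. Let $\varpi_i$ be its fundamental weights for the base formed by the $\alpha_i$. Applying $W(R')$, we can make any $v$ dominant. Then $v=\sum n_i\varpi_i$ with $n_i\geq0$, and the height is $\sum n_i$. Recall that $(\varpi_i,\varpi_j)\geq0$ and $(\varpi_i,\varpi_i)\geq\frac12$. Hence the height is at most $2(v,v)$, which gives (a) for $Q=A_n,D_5,E_6$.

If $Q=E_7$, take $v$ to be the highest root of a component of $R'$. Its height is $2$ in type $A$ and $1$ otherwise.

Let $Q=E_8$, and suppose first that $R'$ has a component of rank at least $3$. We take $v$ to be a dominant sum of two orthogonal roots of this component. In type $A_n$ this is $\varpi_2+\varpi_{n-1}$, and in type $D_n$ we may take $2\varpi_1$. In type $E$ all fundamental weights have norm at least $4/3$ and positive mutual products, so a dominant vector of norm $4$ has height at most $2$. Thus (a) holds. If all components of $R'$ have rank at most $2$, then $R'=4A_2$ or $8A_1$ by the classification of Borel and de Siebenthal \cite{BdS}. In the first case, the sum of the highest roots of two components gives (b).

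For a Fano set, $R$ has determinant $2^7$ and index at least $8$ in $R_I$. A root lattice of rank $7$ and determinant at most $2$ is $E_7$. So $Q=R_I=E_7$, and we take $v=\alpha_7$.
\end{proof}

Seven orthogonal roots in $E_7$ span a sublattice with quotient $\Z_2^3$, so they form a Fano set. The base of a subsystem $8A_1$ or $D_4+4A_1$ of $E_8$ contains seven orthogonal roots which are orthogonal to a further root. These lie in an $E_7$, so they too form a Fano set.

We need two kinds of reducible fibers of a ruled surface.
\begin{itemize}
\item[$(A_n)$] For $n\geq0$: a chain of $n$ spheres of square $-2$, with a $(-1)$-sphere at each end. All multiplicities are $1$.
\item[$(D_n)$] For $n\geq2$: a chain consisting of a $(-1)$-sphere followed by $n-2$ spheres of square $-2$, all of multiplicity $2$. The last member of the chain meets two further $(-2)$-spheres of multiplicity $1$.
\end{itemize}
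The $(-2)$-spheres form the diagram $A_n$, respectively $D_n$, where $D_2=2A_1$ and $D_3=A_3$.

\begin{lemma}\label{models}
If no seven of the $\alpha_i$ form a Fano set, then $X$ has a projective structure with canonical class $K$ in which each $\alpha_i$ is the class of a smooth rational curve.
\end{lemma}

\begin{proof}
Elements of $W$ are induced by diffeomorphisms, so we may change the $\alpha_i$ by an element of $W$. A component of $R_I$ of type $A$ has no proper subsystem of full rank. On such a component we may therefore assume that the $\alpha_i$ are the $r_j$.

Suppose all components are of type $A$. Blow up three successive infinitely near points on a line in $\C\P^2$, and then repeatedly a general point of the last exceptional curve. All the $r_j$ are then smooth rational curves.

Otherwise exactly one component $Q$ is not of type $A$. It involves $E_1,\dots,E_n$ for some $n$, and the other components are chains of roots $r_j$ with $j>n$. These chains are obtained afterwards by infinitely near blow-ups at general points, so we may assume $N=n$.

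If $r_1\in Q$, then $Q$ is the root system of a del Pezzo surface of degree $9-n$, with $5\leq n\leq 8$. Subsystems of full rank are determined up to $W(Q)$ by their type. All of them occur as the systems of $(-2)$-curves on weak del Pezzo surfaces, except $7A_1$, $8A_1$ and $D_4+4A_1$ \cite[Chapter 8]{Dol}. These three are excluded by hypothesis.

If $r_1\notin Q$, then $Q=D_{n-1}$ consists of the roots orthogonal to $H-E_1$. A subsystem of full rank is $\bigoplus D_{n_j}$ with $n_j\geq 2$ and $\sum n_j=n-1$, and it is determined up to $W(Q)$ by the $n_j$. It is realized by a ruled surface with fibers of types $(D_{n_j})$.
\end{proof}

\section{Fibrations and complex structures}

Now $(X,\omega)$ is rational or ruled and $D=\bigcup F_i$ is a configuration. If $X$ is irrational ruled, the ruling class is the fiber class. If $X=\s^2\times\s^2$, the ruling classes are the two factors. For every compatible $J$, each exceptional class is represented by a connected union of $J$-holomorphic spheres. The same holds for a ruling class, through any given point. A ruling class meets every exceptional class non-negatively \cite{McD,LiLiu}.

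After a small isotopy the intersections in $D$ are $\omega$-orthogonal \cite{Gompf}. Choose $J$ generic among the compatible structures that make $D$ holomorphic. By the index and adjunction formulas, a simple $J$-sphere $C$ not in $D$ has $K\cdot C\leq-1$. Likewise, an irreducible $J$-curve not in $D$ has non-negative square unless it is an embedded $(-1)$-sphere.

\begin{lemma}\label{exc}
An exceptional class $E$ with $E\cdot F_i\geq 0$ for all $i$ is represented by an embedded $J$-sphere.
\end{lemma}

\begin{proof}
Since $K\cdot E=-1$ and $K\cdot F_i=0$, a representative has the form $C+Z$, where $C$ is a simple sphere not in $D$ and $Z=\sum n_iF_i$ with $n_i\geq0$. Then $-1\leq C^2=-1-2E\cdot Z+Z^2$, which forces $Z=0$.
\end{proof}

\begin{lemma}\label{fibration}
Let $F$ be a dominant ruling class. After a small isotopy of $D$, there are a compatible $J_1$ and a smooth map $\pi:X\to B$ onto a closed surface, with the following properties.
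\begin{itemize}
\item[(1)] $D$ and the fibers of $\pi$ are $J_1$-holomorphic, and the fibers have class $F$.
\item[(2)] Away from finitely many reducible fibers, $\pi$ is an $\s^2$-bundle. Near the reducible fibers, $J_1$ is integrable and $\pi$ is holomorphic.
\item[(3)] The reducible fibers have type $(A_n)$ or $(D_n)$. Their $(-2)$-spheres are the $F_i$ with $F\cdot F_i=0$. Their $(-1)$-spheres represent exactly the exceptional classes $E$ with $E\cdot F=0$ and $E\cdot F_i\geq0$ for all $i$.
\item[(4)] The union $\Delta$ of $D$ and the reducible fibers has normal crossings.
\end{itemize}
\end{lemma}

\begin{proof}
The class $F$ meets every $J$-curve non-negatively. This holds for the $F_i$ by dominance, for $(-1)$-spheres as recalled above, and for the other curves by the light cone lemma. Hence every component $C$ of a curve in class $F$ satisfies $F\cdot C=0$. It follows that the connected curves in class $F$ are pairwise disjoint, and that every curve orthogonal to $F$ lies in one of them.

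The components of a reducible such curve have negative square, so they are $(-1)$-spheres or spheres of $D$. As $K\cdot F=-2$, the multiplicities of the $(-1)$-spheres add up to $2$. Solving the equations $F\cdot C=0$ successively, starting from a $(-1)$-sphere, gives type $(A_n)$ if its multiplicity is $1$ and type $(D_n)$ if it is $2$. With Lemma \ref{exc} this proves (3).

The space $F^\perp$ is spanned by $F$ and the exceptional classes in it, and each of these is represented by a curve whose components are orthogonal to $F$. So $F$ and the components of the reducible fibers span $F^\perp$. If there are no reducible fibers, take $J_1=J$.

Otherwise, perturb the $(-1)$-spheres so that $\Delta$ has only positive transverse double points, and make these $\omega$-orthogonal. Darboux charts at the double points and the normal bundles of the components give a compatible $J_1$, integrable near $\Delta$, for which $\Delta$ is holomorphic. Each reducible fiber contracts holomorphically to a smooth rational curve of square $0$. It is therefore a fiber of a holomorphic $\P^1$-fibration of a neighborhood.

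Since $F$ is represented by a reducible fiber and is orthogonal to its components, it meets all $J_1$-curves non-negatively. An irreducible curve orthogonal to $F$ and not in a reducible fiber is disjoint from these fibers, so it is orthogonal to $F^\perp$. Its class is then a multiple of $F$, and by adjunction it is an embedded sphere in class $F$. Such spheres are automatically regular and foliate the complement of the reducible fibers \cite{McD}. This defines $\pi$.
\end{proof}

Let $S$ be the union of the $F_i$ with $F\cdot F_i>0$. Its degree over $B$ is the height $d$ of $F$. Call a point of $B$ \emph{special} if its fiber is reducible or meets $S$ in fewer than $d$ points.

\begin{proposition}\label{two}
If $d\leq2$, then $(\omega,D)$ is equivalent to an algebraic configuration for which $\pi$ is holomorphic and $\Delta$ is holomorphic with normal crossings.
\end{proposition}

\begin{proof}
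\emph{Step 1: local models.} Over a disc around each special point we choose a complex structure that makes $\pi$ and $\Delta$ holomorphic. At a reducible fiber we use $J_1$. At an irreducible special fiber, either two sections cross or a bisection is tangent to the fiber.

In the first case, choose an oriented trivialization $U\times\P^1$ in which the sections are $w=0$ and $w=g(z)$. Their intersection is positive and transverse, so $g$ is an orientation-preserving local diffeomorphism. Take $g$ as the coordinate on the base, and use the product structure.

In the second case, choose a trivialization which is $J_1$-holomorphic on the fibers, such that the point of tangency is $(0,0)$ and $dz$ is complex linear there. Locally $S=\{z=f(w)\}$. The Cauchy--Riemann equation shows that the leading Taylor term of $f$ is holomorphic. The local intersection number with the fiber is $2$, so $f=aw^2+O(|w|^3)$ with $a\neq0$. Cut off the error term on a small disc. The new function has differential $2aw\,dw+O(|w|^2)$, so this is a $C^1$-small isotopy of $S$ which creates no further tangency. Over a smaller disc $S$ is now $\{z=aw^2\}$, and again we use the product structure. In particular there are only finitely many special points.

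\emph{Step 2: patching.} After shrinking the discs, extend the local complex structures to a complex structure on $B$ and to a smooth family of complex structures on the irreducible fibers. Over a small disc with no special point, $S$ consists of at most two disjoint sections. There is thus a trivialization, holomorphic on the fibers, in which $S$ is constant. It gives a product complex structure over this disc.

On overlaps, any two of our local structures differ by a $(0,1)$-form on the base with values in the fiberwise holomorphic vector fields that vanish on $S$. Hence they can be patched with a partition of unity on $B$. The result $J'$ makes $\pi$ and $\Delta$ holomorphic and equals $J_1$ near the reducible fibers. Elsewhere its $(0,1)$-vectors are locally spanned by $\partial_{\bar w}$ and $\partial_{\bar z}+b\,\partial_w$ with $b$ holomorphic in $w$, so $J'$ is integrable. The surface $(X,J')$ is ruled, hence projective. Let $\omega'$ be a K\"ahler form.

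\emph{Step 3: deformation.} We use Thurston's argument. Let $\sigma$ be an area form on $B$. The forms $\omega+t\pi^*\sigma$ and $\omega'+t\pi^*\sigma$ are symplectic for all $t\geq0$. So is
$$
(1-s)\,\omega+s\,\omega'+T\pi^*\sigma,\qquad 0\leq s\leq 1,
$$
for $T$ large. Indeed, near the reducible fibers it tames $J_1=J'$, and elsewhere $(1-s)\omega+s\omega'$ is positive on the fibers. All these forms are positive on each $F_i$, because $\omega$ and $\omega'$ are positive and $\pi^*\sigma$ is non-negative there. Together they give a path from $\omega$ to $\omega'$.
\end{proof}

\begin{proposition}\label{fano}
The classes of a configuration in $\C\P^2\# N\overline{\C\P^2}$ contain no Fano set.
\end{proposition}

\begin{proof}
Suppose they do, and discard the other spheres. By Lemma \ref{height} and Proposition \ref{two}, we may assume that $X$ is a ruled projective surface, $F_7$ is a bisection, and $F_1,\dots,F_6$ lie in fibers. These six spheres are disjoint, so the fibers containing them have type $(A_1)$ or $(D_2)$.

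At least two independent relations modulo $2$ do not involve $F_7$. If $m$ of the spheres add up to $2A$, then $A^2=-m/2$ and $K\cdot A=0$, so $4$ divides $m$. Thus each of these relations involves exactly four spheres. Now intersect such a relation with the $(-1)$-curves in the fibers. We find that it involves no sphere from a fiber of type $(A_1)$, and both or neither of the spheres from a fiber of type $(D_2)$. Hence there are three fibers of type $(D_2)$.

In each of them $F_7$ misses the $(-2)$-curves, so it meets only the component of multiplicity $2$. The double cover $F_7\to\P^1$ therefore has three branch points. This is impossible, since $F_7$ is a sphere.
\end{proof}

\begin{proposition}\label{unique}
Suppose two configurations in $\C\P^2\# N\overline{\C\P^2}$ have the same canonical class and the same component classes. If there is a dominant ruling class $F$ of height at most $2$, they are equivalent.
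\end{proposition}

\begin{proof}
By Proposition \ref{two} we may assume both are algebraic. By Lemma \ref{fibration}(3), the two divisors $\Delta$ have the same component classes. We perform the following contractions on both surfaces, making the same choices of classes.

In a fiber of type $(A_n)$, one of the two end curves meets $S$ at most once. Contract it, and repeat until the fiber is smooth and transverse to $S$. In a fiber of type $(D_n)$, contract $(-1)$-curves until the type is $(D_2)$. If $S$ then misses the middle curve, contract that curve and continue as before. If $S$ meets it, then $S$ is a bisection, and two more contractions give a smooth fiber tangent to $S$.

We arrive at a Hirzebruch surface with a curve $S$ and some marked fibers. For given intersection numbers, the pair formed by the surface and $S$ is one of the following.
\begin{itemize}
\item $S$ is empty, and the surface has a given parity.
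\item $S$ is a section of given square. Such pairs are parametrized by an extension group of two line bundles on $\P^1$.
\item $S$ is a pair of sections of given squares, meeting at most once. This is a decomposable bundle with its two sections, or an elementary transform of one.
\item $S$ is a smooth rational bisection. By adjunction it is a conic missing the center of a blow-up of $\C\P^2$, or a curve of bidegree $(2,1)$ in $\P^1\times\P^1$. An automorphism interchanges the two tangent fibers.
\end{itemize}
In each case the pairs form a connected family. This remains so if we add the marked fibers and, for a bisection, a point of $S$ on each transverse marked fiber.

When the contractions are reversed, each center is either a prescribed intersection point, or a point of a prescribed curve lying on no other curve of the divisor. The choices are again connected. So the two pairs $(X,\Delta)$ lie in a connected family of projective surfaces with normal crossing divisors. A path in this family gives a diffeomorphism and a deformation of the configuration. The diffeomorphism preserves $K$, $F$ and the classes of the fiber components. These span $H^2(X;\R)$, so it acts trivially on $H^2(X)$.
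\end{proof}

It remains to treat the case of height $4$.

\begin{proposition}\label{four}
In case (b) of Lemma \ref{height}, the configuration is equivalent to one of two algebraic configurations, which depend only on $K$ and the classes.
\end{proposition}

\begin{proof}
We first reduce to $N=8$. After a change of basis by $W(R_I)$, the spheres outside the $E_8$ component have classes $r_j$ with $j\geq9$. By Lemma \ref{exc}, $E_N$ is represented by a sphere meeting $D$ at most once. Blow it down. If it meets $D$, the sphere it meets becomes a $(-1)$-sphere of class $E_{N-1}$, which we blow down next, and so on. Thus $(X,D)$ arises from a $4A_2$ configuration in $\C\P^2\#8\overline{\C\P^2}$ by blow-ups whose centers lie on at most one prescribed sphere. Such blow-ups preserve deformation equivalence (cf. \cite[Section 2]{LM}), and they can be made holomorphically. So let $N=8$.

Apply Lemma \ref{fibration}. Now $S$ consists of sections $S_1,\dots,S_4$ with $S_1\cdot S_2=S_3\cdot S_4=1$, and there are no other intersections among them. The other two $A_2$ lie in fibers $f_1,f_2$ of type $(A_2)$. The reducible fibers account for $b_2-2=7$ blow-ups, so there is exactly one more, $f_3$, of type $(A_0)$.

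Each section meets each of these fibers in an end curve. Give $f_1,f_2,f_3$ the weights $3,3,1$, which are their numbers of blow-ups. Then $-(S_i-S_j)^2$ is the total weight of the fibers in which $S_i$ and $S_j$ meet opposite ends. This number is $6$ for the pairs $12$ and $34$, and $4$ for the other pairs. Hence $f_3$ separates the sections as $12|34$ and, after renaming, $f_1$ and $f_2$ separate them as $13|24$ and $14|23$.

By a small isotopy, arrange that $S_1\cap S_2$ and $S_3\cap S_4$ lie in different fibers. There are then five special points. Choose local models over them as in Step 1 of Proposition \ref{two}. At a crossing, we take the two remaining sections to be constant in the trivialization. Extend the complex structures of the fibers over all of $B$.

Away from the special points, trivialize $\pi$ by setting $S_1=0$, $S_2=\infty$ and $S_3=1$. Then $S_4$ is the graph of a function $\lambda$, which avoids $0,1,\infty$. It extends to a smooth map $\lambda:B\to\P^1$, holomorphic near the special points. This map has a triple pole at $f_1$ and a triple zero at $f_2$. It takes the value $1$ simply at each of the other three special points.

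Consequently $\lambda=\mu^3$, where $\mu:B\to\P^1$ has degree $1$ and is locally biholomorphic at the special points. Let $\Sigma\subset\P^1$ consist of $0$, $\infty$ and the cube roots of unity. Then $\mu^{-1}(\Sigma)$ is the set of special points. Since $\mu$ has degree $1$, each point of $\Sigma$ has exactly one preimage.

Remove small discs around $\Sigma$ together with their preimages. We get a map of degree $1$ between five-holed spheres which is a diffeomorphism near the boundary. It is surjective on $\pi_1$, hence bijective, because free groups of finite rank are Hopfian. By Nielsen's theorem it is homotopic, relative to a neighborhood of the boundary, to a diffeomorphism. Thus $\mu$ is homotopic to a diffeomorphism $t:B\to\P^1$ which agrees with $\mu$ near the special points.

Cubing this homotopy moves $S_4$ to the graph of $t^3$. The isotopy is supported away from the special fibers and does not meet the other sections there. All its sections are symplectic for $\omega+T\pi^*\sigma$ when $T$ is large. Give $B$ the complex structure defined by $t$, and use the product structure in our trivialization. This agrees with the local models, because $S_1,S_2,S_3$ are holomorphic in them. We obtain a complex structure on $X$ for which $\pi$ and $D$ are holomorphic, and Step 3 of Proposition \ref{two} applies.

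The surface is determined by the sections $0,\infty,1,t^3$ and the positions of the labelled special fibers. Indeed, at a crossing it is the smooth model that separates three of the sections, and at $f_1,f_2,f_3$ it is the minimal resolution of the stable model of the four-pointed fiber. Multiplying $t$ by a cube root of unity, we may place $f_3$ at $t=1$. The two crossings then occupy the two primitive cube roots, in one of two orders. As in Proposition \ref{unique}, an isomorphism of labelled models acts trivially on $H^2(X)$.
\end{proof}

\section{The proof of main theorems}

\noindent{\bf Proof of Theorem \ref{main}:}

\vspace{1.5mm}

If $X$ is irrational ruled, every sphere is orthogonal to the fiber class, so the height is $0$. If $X=\s^2\times\s^2$, then $D$ is a single sphere, and one of the two factors is dominant of height $1$. In both cases Proposition \ref{two} applies. If $X=\C\P^2\# N\overline{\C\P^2}$, we use Lemma \ref{height}. Case (c) is excluded by Proposition \ref{fano}. Cases (a) and (b) are covered by Propositions \ref{two} and \ref{four}.\qed

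\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{class}:}

\vspace{1.5mm}

The condition in (1) is necessary by Proposition \ref{fano}. If it holds, Lemma \ref{models} realizes the classes for a K\"ahler form with canonical class $K$. After a diffeomorphism acting trivially on homology, this form is deformation equivalent to $\omega$ \cite{LiLiu}. We now use the stability theorem of Dorfmeister, Li and Wu \cite[Theorem 1.3]{DLW}. It says that when $b^+=1$, a configuration that exists for one symplectic form exists for every deformation equivalent form which is positive on its components. This proves (1). Part (2) follows from Lemma \ref{height} and Propositions \ref{unique} and \ref{four}.\qed

\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{max}:}

\vspace{1.5mm}

Given $k$ disjoint spheres, Lemma \ref{parabolic} gives a set $I$ with $|I|=k$ such that each component of $R_I$ contains a set of orthogonal roots of full rank. The irreducible root systems with this property are $A_1$, $D_{2m}$, $E_7$ and $E_8$. The last two are excluded by Proposition \ref{fano}.

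Suppose some $D_{2m}$ with $m\geq2$ occurs. The only subdiagram of type $D$ containing $r_1$ is $D_5$. Moreover, this $D_{2m}$ contains $r_2$, so $r_1\notin I$. Hence $k\leq N-1$. Equality means that $R_I=D_{N-1}$, so $N$ is odd.

Otherwise no two elements of $I$ are adjacent. For $N\geq4$, at most two vertices of the chain $r_1,r_2,r_3,r_0$ lie in $I$, so $k\leq N-2$. For $N=3$ the diagram is $A_2+A_1$, so $k\leq 2$. For $N=2$ it is $A_1$, so $k\leq 1$.

A rational ruled surface with $m$ fibers of type $(D_2)$ has $N=2m+1$ and contains $2m$ disjoint $(-2)$-curves. One more blow-up gives the case $N=2m+2$. For $N=2$, blow up two infinitely near points.\qed

\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{cy}:}

\vspace{1.5mm}

Let $R$ be the lattice spanned by $D$, and let $\overline R$ be its primitive closure. We claim that every vector of square $-2$ in $\overline R$ lies in $R$.

Suppose not. Among the root subsystems of $\overline R$ that properly contain $R$, take a minimal one. It differs from $R$ in a single irreducible component $\Phi$, in which $R\cap\Phi$ is a maximal subsystem of full rank. By \cite{BdS}, its index is a prime $p$. Moreover, either $\Phi$ has type $E$ and $R\cap\Phi$ has at most two components or equals $3A_2$, or else $\Phi=D_{m+n}$ and $R\cap \Phi=D_m+D_n$.

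Let $D_0\subset D$ be the corresponding spheres. A generator of $\Phi/(R\cap\Phi)$ gives a relation $\sum c_iF_i\equiv0\pmod p$ among them, and hence a connected $\Z_p$-cover of $M\setminus D_0$. After a deformation of the symplectic form we can contract $D_0$ to Du Val singularities (cf. \cite[Lemma 4.1]{C} and its proof). The cover extends to an orbifold cover, which again has only Du Val singularities. Its minimal resolution $Z$ is symplectic with torsion canonical class \cite{C3,JP2}.

The difference of Euler numbers $\chi(Z)-p\,\chi(M)$ depends only on the graph of $D_0$ and the $c_i$. We compute it on another surface. By Lemma \ref{models}, the same pair $R\cap\Phi\subset\Phi$ occurs on a rational surface $X'$. In type $E$, the surface $X'$ is a weak del Pezzo surface, and so is the resolved cover $Z'$. In type $D$, the surface $X'$ is ruled with fibers $(D_m)$ and $(D_n)$, and $Z'$ is birational to its double base change branched at these two fibers. In both cases $Z'$ is rational, and $K_{Z'}^2=p\,K_{X'}^2$. Noether's formula gives $\chi(Z')-p\,\chi(X')=12-12p$. Therefore
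$$
\chi(Z)=24p+12-12p\geq36.
$$
But a symplectic $4$-manifold with torsion canonical class has $\chi\leq24$ \cite{Bauer,Li}. This proves the claim.

Now choose a generic positive $3$-plane in $R^\perp\otimes\R$, with an orthonormal basis $\mathrm{Re}\,\Omega$, $\mathrm{Im}\,\Omega$, $\kappa$. The lattice vectors orthogonal to it are those of $\overline R$. Choose $\rho\in R\otimes\R$ with $\rho\cdot F_i>0$ for all $i$. For small $\epsilon>0$, the class $\kappa+\epsilon\rho$ is orthogonal to no vector of square $-2$ in $\Omega^\perp$. By the surjectivity of the period map \cite{BHPV}, there is a marked $K3$ surface $S$ with period $\Omega$ on which these classes are K\"ahler.

Each $[F_i]$ is effective on $S$ by the Riemann--Roch theorem. Its irreducible components are orthogonal to the nef class $\kappa$, so they are $(-2)$-curves with classes in $\overline R$. By the claim they are positive roots of $R$. Since $[F_i]$ is a simple root, there is only one component, and it is a smooth rational curve.\qed

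\end{document}
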